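# Perfect simulation of infinite-range Gibbs measures by bond vetoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galves, Löcherbach and Orlandi proved that an infinite-range Gibbs measure at high temperature can be sampled perfectly, jointly with its finite-range approximations. We give a short, self-contained proof of their theorem, with its constants. The proof consists of one update rule, one recursion and one geometric series. It needs no infinite particle system, no decomposition of the flip rates by range and no martingale. It also weakens the decay hypothesis: for pair interactions, absolute summability suffices.

## 1. Introduction

### Setting

Configurations are elements $\sigma\in\{-1,1\}^{\mathbb Z^d}$. Let $B_i(k)$ be the ball of radius $k$ about $i$ for the $\ell^1$ norm $\|\cdot\|$, with $B_i(\infty)=\mathbb Z^d$. A *bond* is a finite set $B\subset\mathbb Z^d$ with $|B|\ge2$, and $\chi_B(\sigma)=\prod_{j\in B}\sigma(j)$.

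Fix $\beta>0$ and real numbers $J_B$ with $\sup_i\sum_{B\ni i}|J_B|<\infty$. For $L\in\{0,1,\dots,\infty\}$ put
$$
H_i^L(\sigma)=\beta\sum_{B:\ i\in B\subset B_i(L)}J_B\chi_B(\sigma),
\qquad
t_i(L)=\beta\sum_{B:\ i\in B\not\subset B_i(L)}|J_B| .
$$
In particular $t_i(0)=\beta\sum_{B\ni i}|J_B|$. As in [GLO], $\mu^{[L]}$ denotes a probability measure such that, for every $i$,
$$
\mu^{[L]}\big(\sigma(i)\,\big|\,\sigma(j),\ j\ne i\big)=\frac{e^{H_i^L(\sigma)}}{2\cosh H_i^L(\sigma)} .\tag{1}
$$
Thus $\mu=\mu^{[\infty]}$ is the Gibbs measure, and $\mu^{[L]}$ is its approximation of range $L$. The theorem of [GLO] presupposes that these measures exist; see Remark 2.

Let $U_n(j)$, for $n\in\mathbb N=\{1,2,\dots\}$ and $j\in\mathbb Z^d$, be independent and uniform on $[0,1]$. A *perfect sampler* of a measure is a function of these variables having that measure as its law. It *stops* if, for each site $i$, there are almost surely a finite random set $F_i$ and a random integer $N_i\geq1$ such that the values $U_n(j)$ with $j\in F_i$ and $n\le N_i$ determine the output at $i$. Both in [GLO] and here, $N_i$ is the number of single-site updates evaluated to produce that output.

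Define a probability distribution $\lambda_i$ on $\{0,1,\dots\}$ and a constant $\gamma$ by
$$
\lambda_i(0)=e^{-2t_i(0)},\qquad
\sum_{l=0}^k\lambda_i(l)=e^{-t_i(k)}\quad(k\ge1),\qquad
\gamma=1-\sup_i\sum_{k\ge1}|B_i(k)|\,\lambda_i(k).
$$
Let $s_i(k)$ be the sum of $|J_B|$ over the bonds $B\ni i$ contained in $B_i(k)$ but not in $B_i(k-1)$.

**Theorem A** (Galves, Löcherbach and Orlandi [GLO, Theorem 1]). *Assume that*
$$
\sup_i\sum_{k\ge1}|B_i(k)|\,s_i(k)<\infty .\tag{2}
$$
*Then there is $\beta_c>0$ such that the following hold for $\beta<\beta_c$.*

1. *There is a perfect sampler $X$ of $\mu$ that stops, with $\sup_i\mathbb E N_i\le1/\gamma$.*
2. *There is a perfect sampler $X^{[L]}$ of $\mu^{[L]}$, built from the same uniform variables, with*
$$
\sup_i\mathbb P\big(X(i)\ne X^{[L]}(i)\big)\le\frac1\gamma\,\sup_i\big(1-e^{-t_i(L)}\big).
$$

### Previous proofs

The proof in [GLO] constructs continuous-time Glauber dynamics in infinite volume and writes their flip rates as mixtures of kernels of increasing range. It then studies a set-valued backward process driven by Poisson clocks. The fact that the output has the right law is imported from Galves, Garcia and Löcherbach [GGL].

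The later treatments known to me keep this structure.

- Galves, Garcia, Löcherbach and Orlandi [GGLO] extend it to real-valued spins.
- De Santis and Lissandrelli [DL] weaken the condition $\gamma>0$ by optimising over increasing sequences of sets in place of balls, and by disregarding finitely many sites.
- Faipeur [F] treats translation-invariant pair interactions with $|J_{\{i,j\}}|\le\|i-j\|^{-\alpha}$ and $\alpha>2d$, which is what (2) requires of a power law. He uses continuous-time heat-bath dynamics, again decomposed by range, and obtains a polynomial tail for the coding radius.

### What is new

We prove a stronger statement by a simpler argument. Put
$$
m_i=1-e^{-2t_i(0)}+\frac12\sum_{j\ne i}\Big(1-e^{-2\beta\sum_{B\ni i,j}|J_B|}\Big),\qquad m=\sup_i m_i .\tag{3}
$$

**Theorem 1.** *Suppose $m<1$. There are random configurations $X^{[L]}$, $0\le L\le\infty$, all functions of the variables $U_n(j)$, with the following properties.*

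*(a) They stop, with the same $F_i$ and $N_i$ for all $L$, and $\mathbb E N_i\le 1/(1-m)$.*

*(b) With $X=X^{[\infty]}$,*
$$
\mathbb P\big(X(i)\ne X^{[L]}(i)\big)\le\frac1{1-m}\,\sup_j\frac{1-e^{-2t_j(L)}}2 .
$$

*(c) If $\mu^{[L]}$ satisfies (1), then $X^{[L]}$ has law $\mu^{[L]}$. In particular, $\mu^{[L]}$ is unique.*

Section 2 proves this. Section 3 shows that $1-m\ge\gamma$ and deduces Theorem A. Neither section uses a result from the literature. Section 4 contains complements that the proof does not need.

The main observation is that the flip rate of [GLO] is a *product over bonds*. Each bond can therefore toss its own coin, and there is no need to sort the bonds by range. The steps of the original proof are replaced as follows.

| In [GLO] | Here |
|---|---|
| Decomposition of the rates into kernels of each range | Independent vetoes by bonds |
| Liggett's existence and reversibility theorems; Poisson clocks | Detailed balance at one site; a fixed order |
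| Correctness theorem from [GGL] | Composition of finitely many measure-preserving updates |
| Random-walk comparison, optional stopping and a separate coupling lemma | One geometric series |

The tools have precedents. The veto rule is a lazy version of the factorized Metropolis filter of Michel, Kapfer and Krauth [MKK], used for long-range spin systems in [MTD]. Its bond probabilities are those of Swendsen and Wang [SW]. Resolving a fixed scan recursively is the "coupling towards the past" of Feng, Guo, Wang, Wang and Yin [FGWWY], a relative of the method of Propp and Wilson [PW]. Liu, Wang and Yin [LWY] combine it with rejection sampling on finite graphs of bounded degree. The contribution here is to show that these devices prove Theorem A directly, in infinite volume and with its constants.

## 2. Proof of Theorem 1

### The update

To each point $z=(n,i)\in\mathbb N\times\mathbb Z^d$ we attach a random update of the spin at $i$. Draw a fair sign $\varepsilon$, and declare each bond $B\ni i$ *open* with probability $1-e^{-2\beta|J_B|}$, all independently. These probabilities are summable, so only finitely many bonds are open. There are thus countably many outcomes, and we select one from $U_n(i)$ by cutting $[0,1]$ into intervals.

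Given $L$ and a configuration $\sigma$, a bond $B$ *vetoes* if it is open, $B\subset B_i(L)$ and $J_B\chi_B(\sigma)>0$.

> **The $L$-update.** If no bond is open, set $\sigma(i)=\varepsilon$. If some bond is open, flip $\sigma(i)$ when $\varepsilon=-1$ and no bond vetoes, and keep it otherwise.

The new spin depends on $\sigma$ only through its restriction to the finite set
$$
A_z=\begin{cases}
\emptyset&\text{if no bond is open,}\\
\{i\}&\text{if some bond is open and }\varepsilon=+1,\\
\text{the union of the open bonds}&\text{if some bond is open and }\varepsilon=-1.
\end{cases}
$$
This set depends on neither $\sigma$ nor $L$. We need three facts.

**(U1)** *$\mathbb E|A_z|\le m$.* Indeed, the terms of $m_i$ in (3) are exactly the probabilities $\mathbb P(j\in A_z)$, for $j=i$ and for $j\ne i$.

**(U2)** *The $L$-update and the $\infty$-update are the same map unless $A_z\not\subset B_i(L)$, an event of probability $\frac12(1-e^{-2t_i(L)})$.* Indeed, they can differ only if $\varepsilon=-1$ and some open bond is not contained in $B_i(L)$.

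**(U3)** *The $L$-update preserves $\mu^{[L]}$.* Given the open bonds, the spin flips with probability $\frac12$ if there is no veto, including when no bond is open. If there is a veto, it does not flip. So the flip probability is
$$
\frac12\prod_{\substack{B:\ i\in B\subset B_i(L)\\ J_B\chi_B(\sigma)>0}}e^{-2\beta|J_B|}
=\frac12\prod_{B:\ i\in B\subset B_i(L)}e^{-\beta|J_B|-\beta J_B\chi_B(\sigma)}
=c\,e^{-H_i^L(\sigma)},
$$
where $c$ does not depend on $\sigma$. Its product with (1) is $c/(2\cosh H_i^L(\sigma))$. Flipping $\sigma(i)$ changes the sign of $H_i^L$ and leaves this product unchanged. This is detailed balance, conditionally on the other spins.

### The recursion

Order $\mathbb N\times\mathbb Z^d\subset\mathbb Z^{d+1}$ lexicographically, and think of larger points as lying further in the past. For $z=(n,i)$, let $z[j]$ be the smallest point larger than $z$ whose site is $j$. It is either $(n,j)$ or $(n+1,j)$. For fixed $L$, define recursively
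$$
Y(z)=\text{the spin produced by the $L$-update at $z$ when }\sigma(j)=Y(z[j])\text{ for all }j\in A_z .
$$
A branch of the recursion ends when $A_z=\emptyset$. Set $X^{[L]}(i)=Y(1,i)$ if the recursion from $(1,i)$ terminates, and $X^{[L]}(i)=1$ otherwise. Let $N_i$ be the number of calls it makes, including the first and counting repetitions. The tree of calls is the same for all $L$.

### The geometric series

Let $z_0=(1,i)$. A sequence of sites $j_1,\dots,j_k$ determines points $z_r=z_{r-1}[j_r]$. It gives a call of depth $k$, at the point $z_k$, exactly when $j_r\in A_{z_{r-1}}$ for all $1\le r\le k$. The points $z_0<\dots<z_k$ are distinct, so their updates are independent.

For each $z$, let $D_z$ be an event determined by the uniform variable at $z$, with $\mathbb P(D_z)\le\delta$. The expected number of calls at points $z$ where $D_z$ occurs is then
$$
\sum_{k\ge0}\ \sum_{j_1,\dots,j_k}\mathbb P(D_{z_k})\prod_{r=1}^k\mathbb P\big(j_r\in A_{z_{r-1}}\big)
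\ \le\ \delta\sum_{k\ge0}m^k=\frac{\delta}{1-m}.\tag{4}
$$
Here we bounded $\mathbb P(D_{z_k})$ by $\delta$, and then summed over $j_k,\dots,j_1$ in turn using (U1).

**Proof of (a).** Let $D_z$ be the sure event. Then (4) gives $\mathbb EN_i\le1/(1-m)$, so the recursion terminates almost surely. Let $F_i$ be the set of sites of its calls. A call of depth $k$ is at a point $(n,j)$ with $n\le k+1\le N_i$. So the recursion reads only variables $U_n(j)$ with $j\in F_i$ and $n\le N_i$.

**Proof of (b).** For $z=(n,j)$, let $D_z=\{A_z\not\subset B_j(L)\}$. If $D_z$ occurs at no call, then by (U2) the recursions for $X(i)$ and $X^{[L]}(i)$ perform the same computation. Apply (4) with $\delta=\sup_j\frac12(1-e^{-2t_j(L)})$.

**Proof of (c).** Take a configuration with law $\mu^{[L]}$, independent of the uniform variables. For a finite set $W\subset\mathbb N\times\mathbb Z^d$, apply to it the $L$-updates at the points of $W$, in decreasing order. By (U3), the result $\sigma_W$ has law $\mu^{[L]}$.

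Suppose that $W$ contains every point called from $(1,i)$, including $(1,i)$ itself. We claim that the update at each called point $z$ produces $Y(z)$, and argue by induction in the order of application. For $j\in A_z$, the point $z[j]$ is called, so it lies in $W$. By its definition, it is the last update at site $j$ applied before $z$. Hence the update at $z$ finds the spin $Y(z[j])$ at $j$, which proves the claim. Since $(1,i)$ is the last update at site $i$, we get $\sigma_W(i)=X^{[L]}(i)$.

Now let $W$ increase to $\mathbb N\times\mathbb Z^d$ along a deterministic sequence. By (a), almost surely, for each $i$ we eventually have $\sigma_W(i)=X^{[L]}(i)$. So $X^{[L]}$ has law $\mu^{[L]}$. ∎

## 3. Proof of Theorem A

It remains to compare constants. We use
$$
\tfrac12(1-e^{-2t})=\tfrac12(1+e^{-t})(1-e^{-t})\le1-e^{-t}\qquad(t\ge0).\tag{5}
$$
Write $|B_i(k)|$ as a sum over the sites $j\in B_i(k)$ and exchange the sums. The definition of $\lambda_i$ gives
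$$
\sum_{k\ge1}|B_i(k)|\lambda_i(k)=(2d+1)\big(1-e^{-2t_i(0)}\big)+\sum_{j:\ \|j-i\|\ge2}\big(1-e^{-t_i(\|j-i\|-1)}\big).\tag{6}
$$
A bond containing $i$ and $j\ne i$ is not contained in $B_i(\|j-i\|-1)$. So $j$ contributes at most $\frac12(1-e^{-2t_i(\|j-i\|-1)})$ to $m_i$. Applying (5) when $\|j-i\|\ge2$, we obtain
$$
m_i\le(d+1)\big(1-e^{-2t_i(0)}\big)+\sum_{j:\ \|j-i\|\ge2}\big(1-e^{-t_i(\|j-i\|-1)}\big).\tag{7}
$$
Comparing (6) and (7) gives $1-m\ge\gamma$. Therefore Theorem 1 and (5) give both conclusions of Theorem A for **every** $\beta$ with $\gamma>0$.

Finally, $\lambda_i(1)\le2t_i(0)$, and $\lambda_i(k)\le t_i(k-1)-t_i(k)=\beta s_i(k)$ for $k\ge2$. Under (2) this gives $1-\gamma=O(\beta)$, so $\gamma>0$ for all sufficiently small $\beta$. ∎

## 4. Complements

### Two remarks on the original statement

**Remark 1 (the explicit threshold).** In [GLO], $\beta_c$ is specified as the solution of $g(\beta)=1$, which we take to mean the smallest one, where
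$$
g(\beta)=2d\,\sup_i\lambda_i(1)+\beta\sup_i\sum_{k\ge2}|B_i(k)|\,s_i(k).
$$
Theorem 1 covers this whole range. By (6) and (7), $m_i\le\sum_{k\ge1}(|B_i(k)|-d)\lambda_i(k)$. Since $|B_i(1)|-d=d+1\le2d$, we get $m\le g(\beta)<1$ for $\beta<\beta_c$.

The formula for $g$ has $2d$ where $\gamma$ has $|B_i(1)|=2d+1$. So $\gamma$ can be negative just below this $\beta_c$, as happens for the nearest-neighbour Ising model. The bound $\mathbb EN_i\le1/\gamma$ cannot hold there, but the bounds with $1/(1-m)$ do.

**Remark 2 (existence of $\mu^{[L]}$).** For $L=\infty$, and for pair interactions with any $L$, the equations (1) come from an absolutely summable interaction. As usual, any weak limit point of its finite-volume Gibbs measures satisfies them, because their right-hand sides are continuous in $\sigma$.

For many-body interactions and finite $L$, the equations (1) can be inconsistent. Take $d=L=1$, with a single nonzero coupling on $B=\{-1,0,1\}$. Equation (1) at site $0$ gives $\chi_B$ the mean $\tanh(\beta J_B)$, while at site $1$ it gives the mean $0$. Item 2 of Theorem A therefore has meaning only when $\mu^{[L]}$ exists, and we have proved it in every such case.

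One can avoid the issue by keeping the bonds with $\operatorname{diam}B\le L$ instead. Make this change in $H_i^L$, in $t_i(L)$ and in the veto rule. In (U2) and the proof of (b), use the event that $\varepsilon=-1$ and some discarded bond is open. Theorem 1 then holds with the same proof.

### Slowly decaying interactions

Theorem 1 does not use (2). The inequality $1-e^{-x}\le x$ in (3) gives
$$
m\le\beta\,\sup_i\sum_{B\ni i}(|B|+1)\,|J_B| .
$$
So a bond is weighted by its number of sites, rather than by the volume of a ball containing it. For pair interactions, $3\beta\sup_i\sum_{j\ne i}|J_{\{i,j\}}|<1$ suffices.

**Corollary 2.** *Let $J$ be a translation-invariant pair interaction, of arbitrary signs, with $|J_{\{i,j\}}|\le\|i-j\|^{-\alpha}$ for some $\alpha>d$. Suppose $3\beta\sum_{j\ne0}|J_{\{0,j\}}|<1$. Then $\mu$ has a perfect sampler that commutes with translations, and whose output at $0$ is determined by the variables at sites within a random distance $R$, where $\mathbb P(R>r)=O(r^{d-\alpha})$.*

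*Proof.* Use translates of the same encoding of the outcomes at all sites. The lexicographic order is translation invariant, so $X$ commutes with translations. Let $R=\max_{j\in F_0}\|j\|$. There is a constant $C$ such that, for all $s>0$,
$$
\sum_{j:\ \|j-i\|>s}\mathbb P\big(j\in A_{(n,i)}\big)\le\beta\sum_{\|x\|>s}\|x\|^{-\alpha}\le Cs^{d-\alpha}.
$$
If $R>r$, then for some $k\ge1$ there is a call of depth $k$ one of whose $k$ steps is longer than $r/k$. Summing as in (4),
$$
\mathbb P(R>r)\le\sum_{k\ge1}k\,m^{k-1}\,C\,(r/k)^{d-\alpha}=O(r^{d-\alpha}).\qquad∎
$$

Faipeur [F, Theorem 1] proved this tail bound for $\alpha>2d$ and small $\beta$, and notes that his method gives no finitary coding for $d<\alpha\le2d$. For ferromagnetic interactions, Harel and Spinka [HS] had obtained a finitary coding throughout the uniqueness regime, using monotonicity.
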